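# Qubit Heating Near a Hotspot at Any Gap, Temperature and Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplanek, Burgess and Holman argued that an Unruh-DeWitt qubit thermalizes near a hotspot, provided the hotspot temperature is much larger than the qubit gap and the gap is much larger than the relaxation rate. We remove both conditions and replace their approximations by a theorem. After a multiplicative renormalization, the exact Bloch vector follows Markovian Bloch equations with an error at most of order $\eta\log(1/\eta)$, where $\eta$ is the square of the effective dimensionless coupling. The bound is uniform in time, in the ultraviolet cutoff and in the gap, down through the overdamped regime. A second bound shows that near the hotspot the late-time polarization is thermal with small relative error. The proof also covers a pointlike detector in a purely thermal field, where the error is $O(\eta)$.

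## 1 Introduction and discussion of results

The hotspot of [2] is a solvable stand-in for a black hole: a massless field $\phi$ mixes at one point with many unobserved thermal fields. Ref. [1] used it to ask whether, and how fast, a nearby qubit acquires the hotspot temperature $T$. Thermalization takes longer than perturbation theory can follow, so [1] truncated the Nakajima-Zwanzig equation at second order and Taylor expanded its memory integral. It found thermalization for a qubit with gap $\omega$ and relaxation rate $\gamma$ when

$$T\gg\omega\gg\gamma$$

and the qubit is closer to the hotspot than a length $a$ set by the mixing strength. The neglected orders were not bounded, and the rest of parameter space was left open. (Similar validity conditions for other detectors appear in [3, 4].)

We bound the exact evolution directly, with the following results.

- **The evolution is Markovian whatever the sizes of $T/\omega$ and $\gamma/\omega$.** The Theorem of §3.3 needs only one small parameter, $\eta$. This is the squared qubit-field coupling, enhanced near the hotspot. Eq. (2.7) bounds it independently of $\omega$ and of the cutoff $\Lambda$.
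- **The qubit thermalizes for $r\ll a$,** where $r$ is its distance from the hotspot. The late-time polarization is $-\tanh(\omega/2T)$ with a small relative error, eq. (3.19).
- **The exponential solutions of [1] have an error of order exactly $\gamma/\omega$,** at any temperature. For $\gamma\gg\omega$ they fail, and the slowest relaxation time grows with the coupling.
- **These statements concern a renormalized Bloch vector.** At fixed coupling the bare populations tend to $\frac12$ as $\Lambda\to\infty$, whatever the temperature.

There is a large literature on rigorous Markovian approximations. Davies [5] treats bounded values of $\lambda^2t$, with $\lambda$ the coupling. Merkli [6] obtains errors that are uniform in time for a thermal reservoir: $O(\lambda^2)$ under analyticity assumptions and $O(|\lambda|^{1/4})$ for power-law correlations. Convergence to a steady state is proved in [7, 8]. These results hold at fixed gap and fixed form factor.

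Explicit bounds for Gaussian baths are given in [9], extended to higher orders in [10], and complemented by time-uniform estimates in [11, 12]. They are expressed through $\int|W|\,dt$ and $\int t\,|W|\,dt$, where $W$ is the bath correlator. For the hotspot the first integral grows like $\Lambda$, and the second diverges because of a $1/t^2$ vacuum tail. Moreover, a bound on the error in a master equation becomes a time-uniform bound only after division by the slowest relaxation rate, and that rate vanishes with the gap. We know of no published bound that is uniform in time, cutoff and gap together.

Several ingredients are borrowed. Multiplicative renormalization of the gap, and slow relaxation at strong damping, are familiar from approximate treatments of the Ohmic spin-boson model [13]. The partial polaron transformation is due to Silbey and Harris [14], and the scale-by-scale bound on cumulants to Brydges and Kennedy [15]. We use Novikov's integration by parts and its non-Gaussian extension [16], closing the resulting equations by unitarity as in [9]. What is new is their combination, which eliminates the cutoff, and the estimates of Appendix C, which survive the limit $\omega\to0$.

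We do not compute numerical constants. Nor do we prove that the limits $t\to\infty$ or $\Lambda\to\infty$ exist; our bounds constrain all limit points.

§2 describes the field correlator. §3 derives exact equations for the qubit, states the Theorem and applies it. The appendices contain the estimates.

## 2 Hotspot properties

### 2.1 The Wightman function

We take the hotspot as in [1], with mixing strength $\tilde g$, near-hotspot regulator $\epsilon$, no $\phi$ self-coupling, and switch-on transients that have already passed. The qubit is at rest at a distance $r\ge2\epsilon$. Define

$$a=\frac{\tilde g}{4\pi},\qquad h=\frac{a^2}{r^2},\qquad c_0=\frac{\epsilon}{a^2},\qquad c_*=\min\Big(c_0,\frac1\epsilon\Big).\tag{2.1}$$

Along the qubit's world-line $\phi$ is a stationary Gaussian field with zero mean. The momentum integrals in Appendix B of [1] give its Wightman function as $\int\frac{d\nu}{2\pi}S(\nu)e^{-i\nu t}$, where

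$$2\pi S(\nu)=A(\nu)\,s_\infty(\nu)+H(\nu)\,s_\beta(\nu),\qquad s_\beta(\nu)=\frac{\nu}{1-e^{-\beta\nu}},\qquad s_\infty(\nu)=\nu\,\Theta(\nu),\tag{2.2}$$

with $\beta=1/T$ and

$$A=1+\frac{\epsilon^2}{r^2}\frac{\nu^2}{c_0^2+\nu^2}+h\,\mathrm{Re}\,\frac{c_0(e^{2i\nu r}-1)}{c_0-i\nu},\qquad H=\frac{h\,c_0^2}{c_0^2+\nu^2}.\tag{2.3}$$

The function $A$ is the angular average of $|e^{i\nu r\cos\theta}+\varsigma|^2$, with $\varsigma=-i\nu\epsilon\,e^{-i\nu r}/[r(c_0+i\nu)]$. Since $|\varsigma|\le\epsilon/r$, we have $\frac14\le A\le\frac94$. In particular $S\ge0$.

Including the qubit-field coupling $\lambda$, the correlator seen with time resolution $\ell$ is

$$W_\ell(t)=\lambda^2\int\frac{d\nu}{2\pi}\,S(\nu)\,e^{-\ell^2\nu^2-i\nu t}.\tag{2.4}$$

The qubit couples to the field at resolution $1/\Lambda$. Its golden-rule rates and the associated stationary polarization are

$$\gamma_{\downarrow,\uparrow}=\lambda^2S(\pm\omega)e^{-\omega^2/\Lambda^2},\qquad\gamma=\gamma_\downarrow+\gamma_\uparrow,\qquad v_\star=-\frac{\gamma_\downarrow-\gamma_\uparrow}{\gamma}.\tag{2.5}$$

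Up to the cutoff factor, $\gamma=2\lambda^2\mathcal C$ and $\gamma_\uparrow=\lambda^2\mathcal R$ in the notation of [1].

### 2.2 Bounds on the correlator

The proof uses only five properties of $W_\ell$. They involve a matching scale $M$, with $\omega\le M\le\Lambda$, and numbers $0\le\eta_0\le\eta$ and $\kappa>0$. The number $\eta_0$ measures the slow tail of the correlator. In units with $M=1$, define

$$R(u)=\frac{\eta_0}{1+u}+\frac{\eta}{(1+u)^3},\qquad J_\ell(u)=\sup_{u'\ge u,\ \pm}\Big|\int_{u'}^\infty W_\ell(t)\,e^{\pm i\omega t}dt\Big|.$$

For $0<\ell\le1$ and $u\ge0$ we require:

- **(P1)** $W_\ell(0)\le\eta/\ell^2$, and $|W_\ell(t)|\le\eta/\ell$ for $|t|\ge1$.
- **(P2)** $\int_u^\infty|W_\ell|\,dt\le R(u)/\ell$.
- **(P3)** $\int_{1/\omega}^\infty J_\ell\,du\le(\eta_0+\eta\omega)/\ell$.
- **(P4)** $\int_u^\infty t\,|\mathrm{Im}\,W_1|\,dt\le\eta_0+\eta/(1+u)$.
- **(P5)** $\gamma\ge\kappa\eta$.

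**Lemma 1.** *There are absolute constants $c_1$ and $\kappa$ such that, for $0<\omega\le c_*$, the hotspot satisfies (P1)–(P5) with*

$$M=\min\Big\{c_*,\ \omega+\frac{hT}{1+h}\Big\},\qquad\eta=c_1\lambda^2\Big(1+h+\frac{hT}{M}\Big),\tag{2.6}$$

*and with $\eta_0=c_1\lambda^2$ if $T\ge M/2$ and $\eta_0=\eta$ otherwise.*

Appendix A proves this, and also treats $\omega>c_*$. Note that

$$\eta\le2c_1\lambda^2\Big[1+\frac{a^2}{r^2}\Big(1+\frac{T}{c_*}\Big)\Big].\tag{2.7}$$

From now on $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that depend only on $\kappa$, and $\eta$ is smaller than such a constant. In derivations we set $M=1$.

## 3 Response of an Unruh-DeWitt detector

### 3.1 Qubit evolution equations

In the interaction picture of the fields, the Hamiltonian is

$$\mathcal H(t)=\frac{\omega_0}{2}\sigma_3+\sigma_1\Phi(t),\qquad\langle\Phi(t)\Phi(s)\rangle=W_{1/\Lambda}(t-s).\tag{3.1}$$

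The coupling is switched on suddenly at $t=0$, when the qubit has an arbitrary state $\varrho(0)$, uncorrelated with the field. Write $b_j(t)=\mathrm{tr}[\varrho(t)\sigma_j]$ for the exact Bloch vector.

Define

$$C(t)=8\int_{1/\Lambda}^{1/M}\ell\,W_\ell(t)\,d\ell,\qquad Z=e^{-C(0)/2}.\tag{3.2}$$

We choose the bare gap to be $\omega_0=\omega/Z$, and call

$$\hat{\mathbf b}=(b_1,\ b_2/Z,\ b_3/Z)\tag{3.3}$$

the renormalized Bloch vector. The qubit's mean energy is $\frac12\omega_0b_3=\frac12\omega\hat b_3$.

Since $\partial_\ell W_\ell=2\ell\,\partial_t^2W_\ell$, we have $W_{1/\Lambda}=W_1-\frac14\partial_t^2C$. The reduced dynamics depends on the Gaussian field only through its two-point function. We may therefore put

$$\Phi=\Phi_s+\tfrac12\dot B,$$

where $\Phi_s$ and $B$ are independent Gaussian fields with correlators $W_1$ and $C$.

Now transform with $e^{i\sigma_1B(t)/2}$. For $q=\pm1$ let

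$$P_q=\tfrac12(\sigma_3-iq\sigma_2),\qquad V_q(t)=Z^{-1}e^{iqB(t)}.$$

Then $\sigma_1P_q=qP_q=-P_q\sigma_1$ and $\langle V_q\rangle=1$. The transformation fixes $\sigma_1$ and sends $P_q$ to $ZP_qV_q$. Up to a c-number, the new Hamiltonian is

$$\tilde{\mathcal H}(t)=\frac\omega2\sum_qP_qV_q(t)+\sigma_1\Phi_s(t).\tag{3.4}$$

With $\Pi_p=\frac12(1+p\sigma_1)$ and $\rho_E$ the field state, the new initial state is

$$\sum_{p,p'=\pm1}\Pi_p\varrho(0)\Pi_{p'}\otimes e^{ipB(0)/2}\rho_E\,e^{-ip'B(0)/2}.\tag{3.5}$$

### 3.2 Tracing out the fields

Consider the closed time contour $0\to t\to0$, and write $s_+$ and $s_-$ for the forward and backward points at time $s$. For a product $\mathcal A$ of operators placed on the contour, let $G[\mathcal A]$ be its contour-ordered expectation under (3.4) and (3.5). Let $G_{pp'}$ be the same object with initial condition $\Pi_p\varrho(0)\Pi_{p'}\otimes\rho_E$.

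When $\mathcal A$ consists of qubit matrices of norm at most one, unitarity gives

$$|G[\mathcal A]|\le1,\qquad|G_{pp'}[\mathcal A]|\le1,\tag{3.6}$$

for any number of insertions and any $t$. In what follows $\mathcal A$ is always of this kind.

Wick's theorem, applied to the Dyson series, gives

$$G[\Phi_s(z)\mathcal A]=-i\oint dz'\,W_1(z,z')\,G[\mathcal A\,\sigma_1(z')],\tag{3.7}$$

where $W_1(z,z')$ is the contour-ordered correlator.

The operators $V_q$ are not Gaussian, so we need their cumulants $\mathcal U$. Treat the two exponentials in (3.5) as one further vertex $*$ at time $0$, normalized by their mean $Z_{pp'}=Z^{(p-p')^2/4}\le1$. Expand in the first term of (3.4) and write each moment as a sum of products of cumulants. Single out the cumulant containing $V_q(z)$ and resum the others. The result is

$$\begin{aligned}G[(V_q(z)-1)\mathcal A]={}&\sum_{n\ge1}\frac{(-i\omega/2)^n}{n!}\sum_{q_1\dots q_n}\oint d^nz\ \mathcal U(z,z_1,\dots,z_n)\,G\Big[\mathcal A\prod_jP_{q_j}(z_j)\Big]\\&+\sum_{p,p'}Z_{pp'}\sum_{n\ge0}\frac{(-i\omega/2)^n}{n!}\sum_{q_1\dots q_n}\oint d^nz\ \mathcal U(z,*,z_1,\dots,z_n)\,G_{pp'}\Big[\mathcal A\prod_jP_{q_j}(z_j)\Big].\end{aligned}\tag{3.8}$$

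No factor $V_q$ is inserted on the right, so (3.6) applies. All dependence on the large number $1/Z$ has moved into the cumulants, where it is harmless.

**Lemma 2.** *The series (3.8) converges absolutely, and the following bounds hold uniformly in $t$ and $\Lambda$.*

1. *The first line is $O(\omega\eta)$.*
2. *The first line equals its $n=1$ term, with $\mathcal U(z,z_1)$ replaced by $-qq_1C(z,z_1)$, up to $O(\omega\eta^2)$.*
3. *The second line is $O(K_*(s))$, where $s$ is the time of $z$. Here $\int_0^\infty K_*\lesssim\eta$ and $K_*(s)\lesssim\eta$ for $s\ge1$. At fixed $\Lambda$, $K_*(s)\to0$ as $s\to\infty$.*

The proof is in Appendix B. At finite $\Lambda$ and $t$ the Dyson series also converges absolutely, which justifies the resummation.

We draw three consequences. First, put $\tau_j(t)=G[\sigma_j(t)]$. Since $\mathrm{tr}[\varrho(t)P_q]=Z\,G[P_q(t)V_q(t)]$,

$$|\hat{\mathbf b}(t)-\boldsymbol\tau(t)|\lesssim\omega\eta+K_*(t),\qquad\boldsymbol\tau(0)=\big(b_1(0),Zb_2(0),Zb_3(0)\big).\tag{3.9}$$

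Second, let $F_j(s)=G[\sigma_j(s_\pm)\mathcal A]$, with $s$ moving between other insertions. The Heisenberg equation, (3.7) and Lemma 2 give

$$\begin{aligned}\partial_sF_1&=-\omega F_2+e_1,&\qquad|e_1|&\lesssim\omega^2\eta+\omega K_*(s),\\ \partial_sF_2&=\omega F_1+e_2,&|e_2|&\lesssim\eta+\omega K_*(s).\end{aligned}\tag{3.10}$$

The error $e_1$ is the smaller one because $\sigma_1$ commutes with the coupling to $\Phi_s$. This is what makes uniformity in the gap possible.

Third, define $w_1=W_1$ and $w_2=\omega^2C/4$. Use (3.7), part 2 of Lemma 2, and $\sum_qqP_q=-i\sigma_2$. For a Pauli matrix $X$, with $X_j=[\sigma_j,X]$ and $s=t-u$, we obtain

$$\begin{aligned}\partial_tG[X(t)]={}&\tfrac{i\omega}{2}G\big[[\sigma_3,X](t)\big]+\sum_{j=1,2}\int_0^tdu\,\Big\{w_j(u)\,G[X_j(t)\sigma_j(s_+)]-\overline{w_j(u)}\,G[X_j(t)\sigma_j(s_-)]\Big\}\\&+O\big(\omega^2\eta^2+\omega K_*(t)\big).\end{aligned}\tag{3.11}$$

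No factorization of the state has been assumed.

### 3.3 The Markovian limit

Define

$$\gamma_j=4\int_0^\infty\mathrm{Re}\,w_j\cos\omega u\,du,\qquad\Delta_j=2\int_0^\infty\mathrm{Re}\,w_j\sin\omega u\,du.\tag{3.12}$$

At frequencies $\pm\omega$, the Fourier transforms of $w_1$ and $w_2$ are $\lambda^2S(\pm\omega)$ times $e^{-\omega^2}$ and $e^{-\omega^2/\Lambda^2}-e^{-\omega^2}$ respectively. Hence

$$\gamma_1+\gamma_2=\gamma,\qquad4\int_0^\infty\mathrm{Im}(w_1+w_2)\sin\omega u\,du=\gamma v_\star.\tag{3.13}$$

Set $\Omega=\omega+\Delta_1+\Delta_2$ if $\omega\ge\gamma$, and $\Omega=\omega$ otherwise. Let $\mathbf v(t)$ solve the Bloch equations

$$\dot v_1=-\Omega v_2,\qquad\dot v_2=\Omega v_1-\gamma v_2,\qquad\dot v_3=-\gamma(v_3-v_\star),\tag{3.14}$$

with $\mathbf v(0)=(b_1(0),Zb_2(0),Zb_3(0))$.

**Theorem.** *Assume (P1)–(P5), with $\eta$ smaller than a constant depending only on $\kappa$, and let $\mu=\max(\omega,\gamma)$. For every initial qubit state and every $\Lambda\ge M$,*

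$$\sup_{t\ge1/M}|\hat{\mathbf b}(t)-\mathbf v(t)|\ \lesssim\ \delta:=\eta+\eta_0\log\frac M\mu,\tag{3.15}$$

$$\limsup_{t\to\infty}|\hat b_3(t)-v_\star|\ \lesssim\ \eta\,\frac\omega M+\eta_0\,\frac\omega\mu.\tag{3.16}$$

By (P5), $\delta\lesssim\eta\log(1/\eta)$. The excluded initial interval $t<1/M$ is the time the qubit takes to dress itself after the switch-on. By (3.9) it suffices to prove both bounds with $\boldsymbol\tau$ in place of $\hat{\mathbf b}$, which is done in Appendix C.

### 3.4 Equilibrium and its approach

We now specialize to the hotspot with $\omega\le c_*$, so that all constants are absolute. When $\eta_0=\eta$ we have $\omega\ge M/2$, so $\eta_0$ can always be replaced by $\lambda^2$ in (3.15) and (3.16).

#### 3.4.1 The late-time temperature

With $n_\beta=1/(e^{\beta\omega}-1)$, eqs. (2.2) and (2.5) give the value found in [1]:

$$v_\star=-\frac1{1+2fn_\beta},\qquad f=\frac{H(\omega)}{A(\omega)+H(\omega)}.\tag{3.17}$$

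At high temperature $v_\star$ is small, so reading off a temperature requires a relative error bound. We have $\gamma\asymp\eta M$ and $|v_\star|\asymp\lambda^2\omega(1+h)/\gamma$. Dividing (3.16) by $|v_\star|$ and using (2.7) gives

$$\limsup_{t\to\infty}\Big|\frac{\hat b_3}{v_\star}-1\Big|\lesssim\eta\Big(1+\frac T{c_*}\Big)+\frac{\min(1,\gamma/\omega)}{1+h}.\tag{3.18}$$

The thermal value of $v_\star$ corresponds to $f=1$, and the relative difference from it is at most $A/H\le9/(2h)$. Therefore, for $r\le a$,

$$\limsup_{t\to\infty}\Big|\frac{\hat b_3(t)}{-\tanh(\omega/2T)}-1\Big|\ \lesssim\ \frac{r^2}{a^2}+\eta\Big(1+\frac T{c_*}\Big).\tag{3.19}$$

Neither $\omega/T$ nor $\gamma/\omega$ needs to be small.

For $r\gtrsim a$ and $\gamma\ll\omega$, eq. (3.18) shows instead that the polarization corresponds to the diluted occupation $fn_\beta$. For $r\gtrsim a$ and $\gamma\gtrsim\omega$ the absolute bound (3.15) still holds, but (3.18) no longer resolves the temperature.

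#### 3.4.2 Relaxation times

Suppose first that $\gamma\ll\omega$. The combination $\xi=v_1-iv_2$ obeys $\dot\xi=-i\Omega\xi-\frac\gamma2(\xi-\bar\xi)$. Substituting $\xi+i\gamma\bar\xi/4\Omega$ for $\xi$ removes the $\bar\xi$ term up to $O(\gamma^2/\omega)$. Hence

$$\xi(t)=\xi(0)\,e^{-i\Omega t-\gamma t/2}+O(\gamma/\omega).$$

Since $\delta\lesssim\eta M/\omega\asymp\gamma/\omega$, the exponential solutions of [1] describe $\hat{\mathbf b}$ with error $O(\gamma/\omega)$ at every temperature.

This order cannot be improved. Take $\mathbf b(0)=(1,0,0)$ and let $\mathbf d$ be $\hat{\mathbf b}$ minus the exponential solution. The exact relation $\dot b_1=-\omega\hat b_2$ gives

$$\dot d_1+\omega d_2=e^{-\gamma t/2}\Big[\frac\gamma2\cos\Omega t+(\Omega-\omega)\sin\Omega t\Big].$$

The integral of the right side over $3\pi/2\le\Omega t\le5\pi/2$ is $(\gamma/\Omega)[1+O(\gamma/\omega)]$. Thus $\sup|\mathbf d|\gtrsim\gamma/\omega$.

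When $\gamma\gg\omega$, eq. (3.14) makes $b_1$ relax over the much longer time $\gamma/\omega^2$. Near the hotspot $\gamma\propto\lambda^2/r^2$. Once $\gamma$ exceeds about $2\omega$, moving the qubit closer therefore delays its complete relaxation.

#### 3.4.3 The pointlike limit and other environments

From (P1) and $A\ge\frac14$,

$$(M/\Lambda)^{4\eta}\le Z\le(M/\Lambda)^{\lambda^2/8\pi^2}.$$

The bare excited population is $\frac12(1+Z\hat b_3)$. It agrees with the formulae of [1] when $\eta\log(\Lambda/M)\ll1$, but tends to $\frac12$ as $\Lambda\to\infty$. The qubit's energy $\frac12\omega\hat b_3$ remains bounded and continues to record the temperature.

Finally, $S=s_\beta/2\pi$ describes a uniformly accelerated detector and the thermal Ohmic spin-boson model. Appendix A shows that the Theorem applies with $M=\omega+T$ and $\eta\asymp\lambda^2$. Both the error in (3.15) and the relative error in the late-time polarization are then $O(\lambda^2)$, uniformly in $\omega$, $T$ and $\Lambda$.

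## A Bounds on the Wightman function

We prove Lemma 1 with $M=1$, so that $c_0\ge1$ and $\epsilon\le1$.

### A.1 Free thermal correlator

Let $Y^\beta_\ell(t)=\int\frac{d\nu}{4\pi^2}\,g(\nu)e^{-i\nu t}$, with $g=s_\beta e^{-\ell^2\nu^2}$. Write $s_\beta(\nu)=Ts_1(\beta\nu)$. Here $s_1(x)\le1+|x|$, the derivative $s_1'$ is bounded, and all higher derivatives decay exponentially. For $\ell\le1$, Leibniz's rule gives

$$\ell^2\|g\|_1+\|g''\|_1+\|(\nu g)'''\|_1\lesssim1+T.$$

If $T\ge\frac12$ it also gives $\|g''''\|_1\lesssim1+T$. Integrating by parts,

$$|Y_\ell^\beta|\lesssim\frac{1+T}{\ell^2+t^2},\qquad|\partial_tY_\ell^\beta|\lesssim\frac{1+T}{|t|^3},\qquad|Y_\ell^\beta|\lesssim\frac{1+T}{t^4}\ \ \big(T\ge\tfrac12\big).\tag{A.1}$$

The first two bounds extend to $T=0$ by continuity. They imply, for $u>0$,

$$\Big|\int_u^\infty Y_\ell^\beta e^{\pm i\omega t}dt\Big|\lesssim\frac{1+T}{\omega u^2}.\tag{A.2}$$

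The odd part of $s_\beta$ is $\nu/2$, so $\mathrm{Im}\,Y_1^\beta$ is independent of $\beta$ and has Gaussian decay.

### A.2 Including the hotspot

The factors $A$ and $H$ are Fourier transforms of real measures $m_0$ and $m_1$, so that

$$W_\ell=\lambda^2\big(m_0*Y_\ell^\infty+m_1*Y_\ell^\beta\big).$$

With $k(s)=\frac12c_0e^{-c_0|s|}$ and $\delta_0$ the unit mass at the origin,

$$m_1=h\,k(s)\,ds,\qquad m_0=\Big(1+\frac{\epsilon^2}{r^2}\Big)\delta_0-\frac{\epsilon^2}{r^2}k(s)\,ds+\tfrac12D(|s|)\,ds.$$

Here $D(s)=hc_0[e^{-c_0(s-2r)}\Theta(s-2r)-e^{-c_0s}]$. Since $hc_0=\epsilon/r^2$,

$$|D|\le\frac{\epsilon}{r^2}\quad(s<2r),\qquad|D|\le\frac{2\epsilon}{r}\,c_0e^{-c_0(s-2r)}\quad(s>2r).$$

It follows that $|m_0|$ has mass $O(1)$ and first moment $O(\epsilon+1/c_0)=O(1)$. Away from the origin its density is $O(1/|s|)$. The same holds for $m_1/h$, whose second and third moments are also $O(1)$.

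For (P1), use the first bound in (A.1). When $|t|\ge1$, split the convolution at $|s|=\frac12$ and use the density bound on the outer part.

For (P2)–(P4), split the convolution at $|s|=u/2$. The inner part inherits the decay of $Y$. The outer part is controlled by the moments of the measure, together with $\|Y_\ell^\beta\|_1\lesssim(1+T)/\ell$. For the $m_0$ term this gives

$$\int_u^\infty|m_0*Y_\ell^\infty|\,dt\lesssim\frac1{\ell(1+u)},$$

and, by (A.2), a contribution to $J_\ell(u)/\lambda^2$ of order at most

$$\frac1{\omega u^2}+\frac1\ell\,|m_0|\big(\{|s|>u/2\}\big).$$

The latter integrates over $u\ge1/\omega$ to $O(1/\ell)$. The first moment of $m_0*\mathrm{Im}\,Y_1$ is $O(1)$. These are the $\eta_0$ terms in (P2)–(P4).

If $T<\frac12$, the same argument applies to the $m_1$ term, with $\eta_0=\eta$. If $T\ge\frac12$, the last bound in (A.1) and the third moment of $m_1$ bound its tail by $O(\eta/[\ell(1+u)^3])$. This gives the remaining terms in (P2) and (P3). The second moment of $m_1$ gives the remaining term in (P4).

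For (P5), use $A\ge\frac14$, $H(\omega)\ge h/2$ and $\coth(\beta\omega/2)\ge\max(1,2T/\omega)$. Then

$$\gamma\gtrsim\lambda^2[(1+h)\omega+hT]\ge\frac{\eta M}{2c_1},$$

where the last step uses (2.6). ∎

Two variants follow from the same estimates.

- For $\omega>c_*$, take $M=\omega$. The first moments are now $O(\omega/c_*)$. The five properties hold with $\eta_0=\eta=c_1\lambda^2(\omega/c_*)(1+h+hT/\omega)$, and $\kappa$ depends only on $\omega/c_*$.
- For a purely thermal field, take $m_0=0$, $m_1=\delta_0$ and $M=\omega+T$. Then $\eta\asymp\lambda^2$. We can take $\eta_0=0$ when $T\ge M/2$, and $\eta_0=\eta$ otherwise.

## B Cumulants of the vertex operators

We prove Lemma 2, adapting the flow argument of [15] to the closed time contour.

### B.1 A tree bound

For a set $I$ of vertices at times $t_i$, the normalized moment is

$$\mathcal M_I=\exp\Big(-\sum_{i<j}C_{ij}\Big).$$

For ordinary vertices, $C_{ij}=q_iq_jC(z_i,z_j)$. For the switch-on vertex, $C_{*j}=\frac12q_j[pC(t_j)-p'C(-t_j)]$, and we assign it the charge $q_*=(p-p')/2\in\{0,\pm1\}$.

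Lower the upper limit in (3.2) from $1$ to $\ell$, and let a prime denote $\partial_\ell$. In all cases

$$|C_{ij}'|\le8\ell\,|W_\ell(t_i-t_j)|,\qquad\mathrm{Re}\,C_{ij}'=8\ell\,q_iq_j\,\mathrm{Re}\,W_\ell(t_i-t_j).$$

Since $\mathrm{Re}\,W_\ell$ is positive definite,

$$-\mathrm{Re}\sum_{i<j}C'_{ij}\le4|I|\,\ell\,W_\ell(0).\tag{B.1}$$

Cumulants are defined by $\mathcal M_I=\sum_\pi\prod_{L\in\pi}\mathcal U_L$, summed over partitions $\pi$ of $I$. Differentiate, and separate the pairs inside one block from the pairs joining two blocks. This gives

$$\mathcal U_I'=-\sum_{i<j}C'_{ij}\,\mathcal U_I-\sum_{\{L,L^c\}}\ \sum_{i\in L,\,j\in L^c}C'_{ij}\,\mathcal U_L\,\mathcal U_{L^c},\tag{B.2}$$

where $\{L,L^c\}$ runs over unordered splittings of $I$ into two nonempty sets. One-point cumulants equal $1$, and all others vanish at $\ell=1/\Lambda$.

Define

$$\zeta(\ell)=\exp\Big(4\int_\ell^1x\,W_x(0)\,dx\Big),\qquad K_\ell(t)=8\int_{1/\Lambda}^\ell x\,\zeta(x)^2\,|W_x(t)|\,dx.$$

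Let $\mathcal T_I(\ell)$ be the sum, over all trees on $I$, of the product of $K_\ell(t_i-t_j)$ over the edges. For a single vertex, $\mathcal T=1$.

We claim that $N_I:=\zeta^{|I|}|\mathcal U_I|\le\mathcal T_I$ for $|I|\ge2$. Integrating (B.2) and using (B.1),

$$N_I(\ell)\le\int_{1/\Lambda}^\ell dx\sum_{\{L,L^c\}}\sum_{i\in L,\,j\in L^c}|C'_{ij}|\,N_L\,N_{L^c}.$$

Since $\zeta\ge1$, induction on $|I|$ gives $N_L\le\zeta\,\mathcal T_L$ for every proper subset, including single vertices. The integrand is then at most $\mathcal T_I'$, because differentiating a tree marks one edge and so splits the tree in two. This proves the claim.

At $\ell=1$, with $K=K_1$,

$$|\mathcal U_I|\le\mathcal T_I,\qquad|\mathcal U_{12}+C_{12}|\le K(t_1-t_2)^2.\tag{B.3}$$

The second inequality follows by integrating $\mathcal U_{12}'=-C'_{12}(1+\mathcal U_{12})$ and using $|\mathcal U_{12}(\ell)|\le K$.

### B.2 Summing the trees

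By (P1), $\zeta^2\le\ell^{-8\eta}\le\ell^{-1/4}$ for $\eta\le\frac1{32}$. Also $\|W_\ell\|_1\le4\eta/\ell$ and $\|W_\ell\|_\infty\le\eta/\ell^2$, so $\|W_\ell\|_2\le2\eta\,\ell^{-3/2}$. The integrals over $\ell$ therefore converge at zero, and uniformly in $\Lambda$,

$$\|K\|_1\lesssim\eta,\qquad\|K\|_2\lesssim\eta,\qquad K(t)\lesssim\eta\quad(|t|\ge1).\tag{B.4}$$

Each integrated vertex in (3.8) has two charges and two branches, so it carries total weight $2\omega$. There are $(n+1)^{n-1}\le e^nn!$ trees on $n+1$ vertices. The $n$th term of the first line of (3.8) is thus at most $(2e\omega\|K\|_1)^n$. With (B.3) and (B.4) this proves parts 1 and 2.

The second line is at most $4K_*(s)$, where

$$K_*(s)=\sum_{n\ge0}\frac{(2\omega)^n}{n!}\int_{\mathbb R^n}d^nt\ \mathcal T(s,0,t_1,\dots,t_n).$$

There are $(n+2)^n\le e^{n+2}n!$ trees here. A tree in which the path from $0$ to $s$ has $m$ edges contributes $K^{*m}(s)\,\|K\|_1^{n+1-m}$, where $K^{*m}$ is the $m$-fold convolution. For $m\ge2$ we have $K^{*m}\le\|K\|_2^2\|K\|_1^{m-2}$. Hence $\|K_*\|_1\lesssim\eta$ and $K_*\lesssim K+\eta^2$.

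At fixed $\Lambda$ each $K^{*m}$ vanishes at infinity and the series converges uniformly. This proves part 3. ∎

## C Control over the Markovian approximation

### C.1 Preliminaries

Integrating (P2) gives, for $U>0$,

$$\int_0^\infty|w_1|\min(u,U)\,du\le\eta+\eta_0\log(1+U),\qquad\int_0^\infty|w_1|\min(u,U)^2\,du\le\eta+2\eta_0U.\tag{C.1}$$

The kernel $w_2=2\omega^2\int_{1/\Lambda}^1\ell\,W_\ell\,d\ell$ obeys (P2), (P3) and (C.1) with the bounds for $w_1$ multiplied by $2\omega^2$. In particular $\gamma\asymp\eta$.

We write $\iota(t)$ for any function with $\int_0^\infty|\iota|\,dt\lesssim\delta$.

**Lemma 3.** *Let $\dot x=-\Omega y+r_1$ and $\dot y=\Omega x-\gamma y+r_2$, with $|r_j|\le\rho_j+\iota(t)$, constants $\rho_j$, and initial data of size $O(\delta)$. Then, for all $t\ge0$,*

$$|x|+|y|\lesssim\delta+\begin{cases}(\rho_1+\rho_2)/\gamma&\text{if }\Omega\ge\gamma/2,\\ \gamma\rho_1/\Omega^2+\rho_2/\Omega&\text{if }\Omega\le\gamma.\end{cases}$$

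*Proof.* The unforced flow does not increase $x^2+y^2$, which accounts for the initial data and for $\iota$. For the bounded forcing use $Q=x^2+y^2-\alpha xy$, with $0<\alpha\le1$.

If $\Omega\ge\gamma/2$, take $\alpha=\gamma/2\Omega$. The unforced flow then has $\dot Q\le-\frac\gamma4(x^2+y^2)$, which gives the first case.

If $\Omega\le\gamma$, take $\alpha=\Omega/\gamma$. Then

$$\begin{aligned}\dot Q&\le-\frac\gamma2y^2-\frac{\Omega^2}{2\gamma}x^2+\rho_1(2|x|+|y|)+\rho_2\Big(2|y|+\frac\Omega\gamma|x|\Big)\\&\le-\frac{\Omega^2}{4\gamma}(x^2+y^2)+O\Big(\frac{\gamma\rho_1^2}{\Omega^2}+\frac{\rho_2^2}\gamma\Big).\end{aligned}$$

Grönwall's inequality gives the second case. ∎

### C.2 The regime $\omega\ge\gamma$

Here $\delta=\eta+\eta_0\log(1/\omega)$, so $\omega\delta\le\eta$. Put $\delta_3=\eta_0+\eta\omega$.

Each correlator in (3.11) is of the form $F_j(t-u)$. Solving (3.10) backwards from $t$ gives

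$$F_1(t-u)=F_1(t)\cos\omega u+F_2(t)\sin\omega u-\int_0^udu'\,\big[e_1\cos\omega(u-u')+e_2\sin\omega(u-u')\big],\tag{C.2}$$

with $e_j$ evaluated at $t-u'$. The formula for $F_2$ follows from $(F_1,F_2,e_1,e_2)\to(F_2,-F_1,e_2,-e_1)$.

Insert these in (3.11) and exchange the two integrals. The $e_j$ are then multiplied by the kernels

$$\int_{u'}^tw_j(u)\cos\omega(u-u')\,du\qquad\text{and}\qquad\int_{u'}^tw_j(u)\sin\omega(u-u')\,du,$$

or by their conjugates.

For $j=1$, both kernels are bounded by $R(u')$ when $u'\le1/\omega$ and by $2J_1(u')$ when $u'>1/\omega$. By (P3), this majorant has integral $O(\delta)$.

The sine kernel, which multiplies the larger error $e_2$, is smaller. For $u'\le1/\omega$ it is at most $\int_{u'}^\infty|w_1|\min(1,\omega u)\,du$. By (C.1) and (P3), its integral over $u'$ is at most of order

$$\omega\int_0^\infty|w_1|\min(u,1/\omega)^2du+\delta_3\lesssim\delta_3.$$

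For $j=2$, both kernels have a majorant with integral $O(\omega^2\delta)$.

The time-independent parts of the bounds on $e_j$ therefore contribute

$$O(\omega^2\eta\delta+\eta\delta_3)=O(\eta\delta_3).$$

The parts proportional to $K_*$ contribute a convolution of type $\iota$. Extending the integrals of the remaining terms from $t$ to $\infty$ costs another $\iota$, by the same majorants.

Those remaining terms involve only products of Pauli matrices at time $t$. Evaluating them with (3.12) and (3.13) gives

$$\begin{aligned}\dot\tau_1&=-(\omega+2\Delta_2)\tau_2-\gamma_2\tau_1,\\ \dot\tau_2&=(\omega+2\Delta_1)\tau_1-\gamma_1\tau_2,\\ \dot\tau_3&=-\gamma(\tau_3-v_\star),\end{aligned}\tag{C.3}$$

each up to $O(\eta\delta_3)+\iota$.

The last equation gives $|\tau_3-v_3|\lesssim\delta$ for all $t$. As $t\to\infty$ the contribution of $\iota$ disappears, leaving $O(\eta\delta_3/\gamma)=O(\delta_3)$. This proves (3.16).

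For the first two equations, (C.1) gives $|\Delta_1|\lesssim\omega\delta$ and $|\Delta_2|+\gamma_2\lesssim\omega^2\eta$. Define

$$\tilde\tau_2=\frac{(\omega+2\Delta_2)\tau_2+\gamma_2\tau_1}{\Omega}=\tau_2+O(\delta).$$

The $2\times2$ matrix in (C.3) has trace $-\gamma$ and determinant

$$\Omega^2-(\Delta_1-\Delta_2)^2+\gamma_1\gamma_2=\Omega\,[\Omega+O(\eta\delta)].$$

By the Cayley-Hamilton theorem, $(\tau_1,\tilde\tau_2)$ therefore satisfies the first two equations of (3.14) up to $O(\eta\delta)+\iota$. Since $\Omega\ge\gamma/2$ for small $\eta$, Lemma 3 gives (3.15).

### C.3 The regime $\omega<\gamma$

Now $\delta=\eta+\eta_0\log(1/\gamma)$ and $\omega\lesssim\eta$. The slow rate is of order $\omega^2/\gamma$, so the persistent errors must vanish with $\omega$. Free evolution cannot be used across the long tail of $w_1$, and we replace it by an a priori bound.

Let $\Gamma(t)=4\int_0^t\mathrm{Re}\,w_1\,du$. From (P2) and (C.1),

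$$|\Gamma(\infty)-\gamma|\lesssim\omega(\eta_0+\eta^2),\qquad\int_0^{1/\gamma}|\Gamma-\gamma|\,dt\lesssim\delta,\qquad|\Gamma(t)-\gamma|\lesssim\eta\gamma\quad(t\ge1/\gamma).\tag{C.4}$$

Consequently $\exp(-\int_s^t\Gamma)\lesssim e^{-\gamma(t-s)/2}$.

**An a priori bound.** Let $\mathcal X$ be any product of $\sigma_1$ insertions at times no later than $t$. Define

$$E=G\big[P_q(t)\,\big(\sigma_1(s_\pm)-\sigma_1(t_\pm)\big)\,\mathcal X\big],\qquad N=\sup|E|\le2,$$

with the supremum over $q$, the branch, $\mathcal X$ and $0\le s\le t$. We claim that

$$N\lesssim\omega/\gamma.\tag{C.5}$$

The $\sigma_1$ insertions commute where they cross, so (3.10) gives $|E|\lesssim\omega(1+t-s)$.

Consider $g(t)=G[P_q(t)\mathcal X]$. Differentiate it, apply (3.7) and Lemma 2, and move the new $\sigma_1$ insertion to time $t$. There it acts on $P_q$ as a sign, and the result is

$$\dot g=\tfrac{i\omega}2G\big[[\sigma_3,P_q](t)\,\mathcal X\big]-\Gamma(t)\,g+O\big(\omega\delta+\omega K_*(t)+\eta\gamma N\big).\tag{C.6}$$

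The cost of moving the insertion is at most $4\int|w_1||E|\,du$. To estimate it we used $|E|\lesssim\omega(1+u)$ for $u\le1/\gamma$, and $|E|\le N$ for larger $u$.

Now follow $E$ as the time $t'$ of $P_q$ increases from $s$ to $t$. Any insertions of $\mathcal X$ later than $t'$ are placed at $t'$, where they act as signs. The resulting function is continuous and vanishes at $t'=s$. Between insertion times it is a sum, with fixed signs, of two functions obeying (C.6). Integrating,

$$|E|\lesssim\omega/\gamma+\eta N.$$

Take the supremum. Since $N$ is finite and $\eta$ is small, the last term can be absorbed, which proves (C.5).

**Proof of (3.15).** Set $\mathcal X=1$ in (C.6). Then $|\tau_2|+|\tau_3|\lesssim e^{-\gamma t/2}+\omega/\gamma$. By (C.4), replacing $\Gamma(t)$ by $\gamma$ in (C.6) costs $O(\omega\eta)+\iota$. Also $|\gamma v_\star|\lesssim\omega\eta$, by (3.13) and (P4). Together with (3.10),

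$$\begin{aligned}\dot\tau_1&=-\omega\tau_2+O(\omega^2\eta)+\iota,\\ \dot\tau_2&=\omega\tau_1-\gamma\tau_2+O(\omega\delta)+\iota,\\ \dot\tau_3&=-\gamma(\tau_3-v_\star)+O(\omega\delta)+\iota.\end{aligned}\tag{C.7}$$

Lemma 3 bounds the error in the first two components by $O(\delta+\gamma\eta)$. The error in the third is $O(\delta+\omega\delta/\gamma)$. Both are $O(\delta)$.

**Proof of (3.16).** Let $o(1)$ denote terms that vanish as $t\to\infty$. With $s=t-u$, put

$$D_\pm(u)=G\big[\sigma_2(t)\big(\sigma_1(s_\pm)-\sigma_1(t_\pm)\big)\big].$$

Eq. (3.11) with $X=\sigma_3$ reads

$$\dot\tau_3=-\Gamma(t)\tau_3-2i\int_0^t\big(w_1D_+-\bar w_1D_-\big)\,du+O(\omega^2\eta)+o(1).$$

For $u>1/\gamma$, eq. (C.5) gives $|D_\pm|\lesssim\omega/\gamma$. This range contributes $O(\omega(\eta_0+\eta^2))$.

For $u\le1/\gamma$, integrate (3.10) twice and use $\sigma_2^2=1$:

$$D_\pm(u)=\omega u+O(\omega\eta u^2+\omega^2\eta u)+o(1).$$

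By (C.1) and (C.4),

$$\dot\tau_3=-\gamma\tau_3+4\omega\int_0^{1/\gamma}u\,\mathrm{Im}\,w_1\,du+O\big(\omega(\eta_0+\eta^2)\big)+o(1).$$

By (3.13), (P4) and (C.1), the integral term equals $\gamma v_\star$ to the same accuracy. Dividing the error by $\gamma\asymp\eta$,

$$\limsup_{t\to\infty}|\tau_3-v_\star|\lesssim\eta_0\,\omega/\gamma+\eta\,\omega.$$

This completes the proof of the Theorem. ∎
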